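\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textsc{Proof.}\ }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}
\title[Collapse of Interacting Particles]{Collapse and Filter Stability for
Interacting Quantum Particles under Continuous Observation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum nonlinear filtering, Belavkin equation, Continuous coordinate
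measurement, Wave packet collapse, Filter stability, Coulomb systems}

\begin{abstract}
The collapse of the a posteriori state is proved for a system of quantum
particles whose coordinates are observed continuously with any positive
efficiency. The potential may depend on time, grow quadratically and have
many-body Coulomb singularities. The state is localized in phase space
uniformly in time. It is a function of the recent measurement record alone, up
to an error which is exponentially small in the length of that record,
uniformly over all initial states. Any two filters driven by the same record
merge exponentially almost surely, and under perfect detection every state
becomes pure at an exponential rate. For Coulomb systems the mean dispersion of
the coordinates is shown to stay bounded. For every $\varepsilon>0$ a
time-independent potential of growth order $2+\varepsilon$ is constructed for
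which the collapse fails.
\end{abstract}

\maketitle

\section*{Introduction}

Quantum filtering theory aims to obtain the reduction of the wave packet as a
dynamical effect of continuous observation. Belavkin's paper \cite{B92} derives
the general filtering equation and proves such a collapse for a spin $\frac12$.
The main physical model behind it is a particle in a bubble chamber, whose
unnormalized a posteriori wave function obeys the equation \cite{B89}
\begin{equation}\label{eq:0}
\dd\psi+\left(\ii H+\tfrac12|ax|^2\right)\psi\,\dd t=ax\psi\cdot\dd Y,
\qquad H=-\tfrac12\Delta+V.
\end{equation}
Here $Y$ is the measurement record and $a$ is the strength of the observation.
This is also the linear form of Di\'osi's model of universal position
localization \cite{Di}. One expects the observation to keep the packet
localized, to make every mixed state pure, and to erase the initial condition.

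For the free particle and for linear Gaussian models these questions can be
studied with explicit formulas. For other potentials there is no formula and no
explicit candidate for the limiting state. Moreover, the measurement feeds
energy into the system at a constant rate, so one cannot appeal to recurrence
or to a stationary state.

In this paper we prove all three properties for every potential which is the
sum of a smooth part with bounded derivatives of order two and higher and of
finitely many subcritical $L^\nu$ interactions. This class contains all
potentials with Lipschitz force, all bounded potentials, and the Coulomb
interaction of any finite number of particles. No smallness is assumed. The
loss of memory is exponential and uniform over all initial states, without
moment or absolute continuity conditions. Localization and loss of memory
persist when the detectors are inefficient. In physical terms, a long
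observation acts like a von Neumann measurement: it leaves the system in a
state determined by the outcome alone. The quadratic order of growth cannot be
raised.

Section \ref{sec:1} constructs the quantum stochastic (QS) evolution. In
Section \ref{sec:2} we show that one unit of observation time confines any
state to a bounded region of phase space, whose centre is computed from the
record. In Section \ref{sec:3} we show that the subsequent record determines
such a confined state, and that the laws of the infinite record are equivalent
for all initial states. The main theorem is proved in Section \ref{sec:4} by a
dichotomy for the qubit spanned by purifications of two initial states: either
the record reveals something about this qubit, or the qubit has been lost from
the particles, and in both cases the two states come closer by a fixed factor.
Section \ref{sec:5} treats Coulomb systems and the counterexample.

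The closest earlier result is that of Bassi, D\"urr and Kolb \cite{BDK}, who
completed the analysis of \cite{BS,K98} and proved almost sure convergence to a
Gaussian packet for the perfectly observed free particle. Kolokoltsov
\cite{K95} developed a scattering theory for \eqref{eq:0}; see also his survey
\cite{K26}. Criteria for the existence of invariant measures of stochastic
Schr\"odinger equations are given in \cite{MR}. In finite dimension
purification is governed by dark subspaces \cite{BP,MK} and takes place at an
exponential rate \cite{BFPP,BAGG}, and stability under imperfect detection is
characterized for irreducible channels in \cite{ABBP}. In infinite dimension
the absence of dark subspaces does not imply purification \cite{GV}. We know of
no earlier theorem on purification or trace norm stability for \eqref{eq:0}
with general non-quadratic potentials.

Several ideas used below are borrowed. That observability leads to stability of
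quantum filters is due to van Handel \cite{vH}, who obtained convergence,
without a rate, of individual expectations under an absolute continuity
condition. The submartingale property of the fidelity is due to Rouchon
\cite{R}, and the contraction of exterior products is the method of
\cite{BFPP}. The Fourier duality between \eqref{eq:0} and a unitary evolution
with random force is Belavkin's \cite{B03}. The treatment of singular
potentials follows Kato \cite{Ka} and Yajima \cite{Y}.

\section{QS evolution under coordinate observation}\label{sec:1}

Let $\hh=L^2(\R^d)$, $p=-\ii\nabla$ and $H(t)=\frac12p^2+V(t,x)$. The masses
and the Planck constant are absorbed in the units. A real measurable function
$V_0(t,x)$, $t\geq0$, is called \emph{regular} if it is smooth in $x$, if
$V_0(t,0)$ and $\nabla V_0(t,0)$ are locally bounded in $t$, and if
$|\partial_x^\alpha V_0|\leq M_\alpha$ for all $|\alpha|\geq2$. A potential is
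called \emph{admissible} if it is a finite sum
\begin{equation}\label{eq:V}
V(t,x)=V_0(t,x)+\sum_l v_l(t,\pi_lx),\qquad
\sup_t\|v_l(t,\cdot)\|_{L^{\nu_l}(\R^{d_l})}\leq M,
\end{equation}
where $V_0$ is regular, the $v_l$ are real and measurable, the maps
$\pi_l:\R^d\to\R^{d_l}$ are linear and onto, $2\leq\nu_l\leq\infty$ and
$\nu_l>d_l/2$. A potential $V(x)$ with Lipschitz gradient is admissible, since
it differs from its convolution with an even mollifier by a bounded function.
Coulomb interactions are admissible, since $|y|^{-1}\in L^2+L^\infty$ on $\R^3$.

We fix diagonal matrices $a,b$ with entries $a_j>0$, $b_j\geq0$. They are the
couplings of $x_j$ to an observed and to an unobserved field, so that the
efficiency of the $j$-th detector is $a_j^2/(a_j^2+b_j^2)$. We call
$d,a,b,M_\alpha,M,\pi_l,\nu_l$ the \emph{data}. Unless otherwise stated, the
positive constants $C,c$ depend only on the data. The data are unchanged by a
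shift of time, by the addition of a function affine in $x$, and by passing to
$V^q(t,x)=V(t,x+q(t))$ for a continuous path $q$.

We need two classical results. By Fujiwara's theorem \cite{F1,F2} a regular
potential generates a unitary propagator $U^\circ_{t,s}$, which acts
continuously on the Schwartz space and has for $0<|t-s|\leq\tau_0\leq1$ the
kernel
\begin{equation}\label{eq:kernel}
\frac{A(t,s,x,x')}{(2\pi\ii(t-s))^{d/2}}
\exp\left\{\frac{\ii|x-x'|^2}{2(t-s)}+\ii(t-s)S(t,s,x,x')\right\}.
\end{equation}
The function $A$ and all its spatial derivatives are bounded, as are the
spatial derivatives of order at least two of the real function $S$. These
bounds and $\tau_0$ depend only on $d$ and the $M_\alpha$. By the theorem of
Asada and Fujiwara \cite{AF}, a kernel $Ae^{\ii\lambda\phi}$ defines an
operator of norm $O(|\lambda|^{-n/2})$ in $L^2(\R^n)$, $|\lambda|\geq1$, if $A$
and $\phi$ satisfy bounds of the kind just stated for $A$ and $S$ and
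$|\det\partial_x\partial_{x'}\phi|$ is bounded away from zero. The constant
depends only on these bounds.

If the $v_l$ are bounded, the Dyson series around $U^\circ$ gives the
propagator $U_{t,s}[V]$. For a continuous path $f$ in $\R^d$ we define the
propagator of $H-\dot f\cdot x$ by passing to an accelerated frame:
\begin{equation}\label{eq:Uf}
\begin{gathered}
U^f_{t,s}[V]=e^{-\frac\ii2\int_s^t|k|^2\dd r}\,e^{\ii k(t)\cdot x}
e^{-\ii q(t)\cdot p}\,U_{t,s}[V^q],\\
k(t)=f(t)-f(s),\qquad q(t)=\int_s^tk\,\dd r.
\end{gathered}
\end{equation}
We write $W(z)=e^{\ii(k\cdot x-q\cdot p)}$ for the Weyl operator of
$z=(q,k)\in\R^{2d}$.

\begin{proposition}\label{prop:1}
Let $V$ be admissible. The propagators \eqref{eq:Uf} obtained by clipping the
$v_l$ to $[-n,n]$ converge in norm as $n\to\infty$, uniformly in $f$ and for
bounded $t-s$. The limit $U^f_{t,s}=U^f_{t,s}[V]$ is a unitary propagator,
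strongly continuous in $(t,s)$ and in $f$, and for some $\theta>0$ depending on
the data
\begin{equation}\label{eq:short}
\|U^f_{t,s}[V]-U^f_{t,s}[V_0]\|\leq C(t-s)^\theta .
\end{equation}
If $V'$ has the same data and the same regular part, and $\mu_l\geq1$,
$\mu_l>d_l/2$, then
\begin{equation}\label{eq:lip}
\|U^f_{t,s}[V]-U^f_{t,s}[V']\|\leq
C_\mu\sum_l\sup_r\|v_l(r,\cdot)-v_l'(r,\cdot)\|_{L^{\mu_l}},\qquad t-s\leq1.
\end{equation}
If $g$ and $\dot q$ are locally Lipschitz and $z=(q,\dot q)$, then
$U^{f+g}[V]=U^f[V-\dot g\cdot x]$ and
\begin{equation}\label{eq:cov}
W(z(t))^*U^f_{t,s}[V]W(z(s))=
e^{\ii\int_s^tq\cdot(\dd f-\frac12\ddot q\,\dd r)}\,
U^f_{t,s}[V^q+\ddot q\cdot x].
\end{equation}
\end{proposition}

\pf By \eqref{eq:Uf} it is enough to prove the estimates for $f=0$. Choose
orthogonal coordinates $x=(y,y^\perp)$ such that $\pi_lx$ depends only on
$y\in\R^{d_l}$, and decrease $\tau_0$ if necessary. As in \cite{Y}, the
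Asada--Fujiwara theorem applied to \eqref{eq:kernel} with fixed $y,y'$ shows
that $U^\circ_{t,s}$ maps $L^1_yL^2_{y^\perp}$ to $L^\infty_yL^2_{y^\perp}$
with norm at most $C|t-s|^{-d_l/2}$. Interpolation with unitarity and
H\"older's inequality give, for a bounded $G=v(t,\pi_lx)$ and $\nu\geq1$,
\begin{equation}\label{eq:disp}
\left\||G(t)|^{1/2}U^\circ_{t,s}|G(s)|^{1/2}\right\|\leq
C\sup_r\|v(r,\cdot)\|_{L^\nu}\,|t-s|^{-d_l/(2\nu)}.
\end{equation}
Take $\theta>0$ smaller than $1-d_l/(2\nu)$ for the finitely many pairs
$(d_l,\nu)$ in use. For a bounded $G(t,x)$ and an interval $I$ define
$T^I_G:\hh\to L^2(I;\hh)$ by $T_G^I\psi(t)=|G(t)|^{1/2}U^\circ_{t,0}\psi$. Let
$[G]$ be the least constant such that $\|T^I_G\|^2\leq[G]\,|I|^\theta$ whenever
$|I|\leq\tau_0$. This is a seminorm. Since \eqref{eq:disp} bounds the kernel of
$TT^*$, Schur's test gives
$[v(t,\pi_lx)]\leq C\sup_r\|v(r,\cdot)\|_{L^\nu}$.

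The Volterra operator in $L^2(I;\hh)$ with kernel
$1_{r<t}|G(t)|^{1/2}U^\circ_{t,r}|G'(r)|^{1/2}$ is the sum of the operators
$T_G^{J_+}(T_{G'}^{J_-})^*$, where $J_-,J_+$ are the left and right halves of a
dyadic subinterval $J$ of $I$. The terms of one generation have orthogonal
supports and orthogonal ranges. Summing over the generations, we bound its norm
by $C([G][G'])^{1/2}|I|^\theta$. A term of the Dyson series on $I$ with factors
$G_1,\dots,G_n$ is a product of $(T^I_{G_n})^*$, of $n-1$ such Volterra
operators, of $T^I_{G_1}$ and of contractions. Its norm is therefore at most
$\prod_j(C[G_j]\,|I|^\theta)$. On short intervals we obtain \eqref{eq:short} by
summation, and \eqref{eq:lip} by changing one factor at a time. Longer
intervals are handled by composition. This proves both estimates for bounded
$v_l$, with constants independent of their suprema.

If $\nu_l<\infty$, the clipped functions converge to $v_l$ in $L^{\mu_l}$ for
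$1\leq\mu_l<\nu_l$, at a rate depending only on $M$ and the exponents. Thus
\eqref{eq:lip} yields the convergence, and both estimates pass to the limit.
Strong continuity under locally uniform convergence of $f$ follows for regular
$V$ from Duhamel's formula on Schwartz vectors. It then follows for bounded
$v_l$ from the Dyson series, and in general from the uniform convergence. For
Lipschitz $f$, substitution in the Schr\"odinger equation gives
$U^f[V]=U[V-\dot f\cdot x]$ and \eqref{eq:cov} in the regular case, and these
identities extend to admissible $V$ in the same two steps. The composition rule
and the last two assertions follow for continuous $f$ by approximation.\eop

Now let $B,B'$ be independent standard Wiener processes in $\R^d$, and let
$f=aB+bB'$ from here on, unless a deterministic path is specified. The isometry
$\psi\mapsto U^f_{t,s}\psi$ is the QS evolution of the particles coupled to two
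Bose fields in the vacuum state, written in the representation in which the
perturbing noises are diagonal. The detectors read the quadrature conjugate to
$B$, as in \cite[Section 5]{B92}. This quadrature is diagonalized by the
Fourier--Wiener transform $\F$, which multiplies the $n$-th chaos of $B$ by
$(-\ii)^n$. After this transform we denote the Wiener path by $Y$, and we call
its increments on $[s,t]$ the \emph{record} on $[s,t]$. Wiener measure is
denoted by $\Q$ and its expectation by $\E$, and
$\|\Psi\|_\Q^2=\E\|\Psi\|^2$. With $\ee$ the $L^2$ space of the increments of
$B'$ on $[s,t]$, put
\[
K_{t,s}\psi=\F U^f_{t,s}\psi\in L^2(\Q;\hh\otimes\ee),\qquad
\Phi_{t,s}|\psi\rangle\langle\varphi|=
\tr_\ee|K_{t,s}\psi\rangle\langle K_{t,s}\varphi| .
\]
Then $\Phi_{t,s}$ extends to a positive linear map from trace class operators
to random trace class operators, with $\E\|\Phi_{t,s}X\|_1\leq\|X\|_1$ and
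$\E\tr\Phi_{t,s}X=\tr X$. Since $\F$ factorizes over disjoint time intervals,
\begin{equation}\label{eq:cocycle}
K_{t,r}=K_{t,s}K_{s,r},\qquad\Phi_{t,r}=\Phi_{t,s}\Phi_{s,r},
\qquad r\leq s\leq t,
\end{equation}
where the left factor is applied for each fixed record on $[r,s]$ and acts
trivially on spectator spaces.

For an initial state (density operator) $\rho$ let $\varrho_t=\Phi_{t,0}\rho$.
The $\Q$-martingale $\tr\varrho_t$ is the density, up to time $t$, of the
\emph{output law} $\PP_\rho$ on $C(\R_+;\R^d)$, whose expectation is denoted by
$\E_\rho$. The \emph{a posteriori state} is $\rho_t=\varrho_t/\tr\varrho_t$.
This is the conditional expectation of \cite{B92}, and we shall use only this
definition. To connect it with \eqref{eq:0}, apply It\^o's formula to
$\langle e^{-\ii f\cdot x}\chi|e^{-\ii f\cdot x}U^f_{t,0}\psi\rangle$ for
$\chi\in C_c^\infty$, and use $\F\int u\,\dd B=-\ii\int\F u\,\dd Y$. This shows
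that $\psi_t=K_{t,0}\psi$ is a weak solution of
\[
\dd\psi+\left(\ii H+\tfrac12|ax|^2+\tfrac12|bx|^2\right)\psi\,\dd t
=ax\psi\cdot\dd Y+\ii bx\psi\cdot\dd B' ;
\]
the equation survives the removal of the clipping because $\nu_l\geq2$.

For a family of operators $Z=(Z_j)$ we write
$\|Z\psi\|^2=\sum_j\|Z_j\psi\|^2$, and we put
$\Sigma=\{\psi\in\hh:\|(x,p)\psi\|<\infty\}$. If $V$ is regular, the Heisenberg
operators $x(t)=U^{f*}_{t,s}xU^f_{t,s}$ and $p(t)=U^{f*}_{t,s}pU^f_{t,s}$
satisfy
\begin{equation}\label{eq:heis}
\dd x(t)=p(t)\,\dd t,\qquad\dd p(t)=-\nabla V(t,x(t))\,\dd t+\dd f(t)
\end{equation}
for each path, on Schwartz vectors. By Gronwall's lemma $U^f_{t,s}$ is bounded
in $\Sigma$ with norm $O(1+\sup_{[s,t]}|f|)$, locally uniformly in time for
each fixed $V$. Hence the integral form of \eqref{eq:heis} holds on $\Sigma$.

\begin{proposition}\label{prop:2}
Let $h:[s,t]\to\R^d$ be bounded and measurable, and put
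$Y(h)=\int h\cdot\dd Y$, $B(h)=\int h\cdot\dd B$, $g(r)=\int_s^rah$. For
bounded $A$ and trace class $X$,
\begin{equation}\label{eq:char}
\E\,e^{\ii Y(h)}\tr(A\,\Phi_{t,s}X)=e^{-\|h\|_2^2/2}\;
\E\tr\left[(U^{f-g}_{t,s})^*A\,U^{f+g}_{t,s}X\right].
\end{equation}
If $V$ is regular and $\psi\in\Sigma$, then
\begin{equation}\label{eq:output}
\F^{-1}Y(h)K_{t,s}\psi=
U^f_{t,s}\left(2\int_s^th(r)\cdot ax(r)\,\dd r+\ii B(h)\right)\psi .
\end{equation}
\end{proposition}

\pf The transform $\F$ takes the exponential vector
$\exp\{B(k)-\frac12\int k\cdot k\}$ to the exponential vector with argument
$-\ii k$. A calculation on these total vectors gives
\begin{equation}\label{eq:shift}
(\F^{-1}e^{\ii Y(h)}\F u)(B)=e^{-B(h)-\|h\|_2^2}\,
u\Big(B+2\int_s^\cdot h\Big).
\end{equation}
Formula \eqref{eq:char} follows by a Cameron--Martin shift of $B$. In the
regular case Duhamel's formula reads
\[
\varepsilon^{-1}(U^{f+2\varepsilon g}_{t,s}-U^f_{t,s})\psi=
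2\ii\int_s^tU^{f+2\varepsilon g}_{t,r}\,h(r)\cdot ax\,U^f_{r,s}\psi\,\dd r .
\]
The right side converges for every path as $\varepsilon\to0$, and it is
dominated by a random variable with all moments. So \eqref{eq:shift}, with
$\varepsilon h$ in place of $h$ and $u=U^f_{t,s}\psi$, is differentiable in
$L^2$ at $\varepsilon=0$. Stone's theorem gives \eqref{eq:output}.\eop

\section{Localization of a posteriori states}\label{sec:2}

Let $\Pi_R(z)$, $z=(q,k)$, be the spectral projection of $|x-q|^2+|p-k|^2$ for
the interval $[0,R^2]$. It equals $W(z)\Pi_R(0)W(z)^*$, and for $R\geq\sqrt d$
its rank lies between $1$ and $CR^{2d}$.

\begin{theorem}\label{th:1}
Let $V$ be admissible. There is $\beta>0$, depending only on the data, with the
following property. For every $s\geq0$ and $R\geq1$ there is a Borel function
$\hat z\in\R^{2d}$ of the record on $[s,s+1]$ such that
\begin{equation}\label{eq:loc}
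\|(1-\Pi_R(\hat z))K_{s+1,s}\psi\|_\Q\leq CR^{-\beta}\|\psi\|
\qquad\text{for all }\psi\in\hh .
\end{equation}
If $V$ is regular, there is a single such function $\hat z$ with
$\|((x,p)-\hat z)K_{s+1,s}\psi\|_\Q\leq C\|\psi\|$ for all $\psi\in\hh$.
\end{theorem}

\pf Suppose first that $V$ is regular. As in the construction of observers in
control theory, we fit a classical trajectory to the record on a short window.
We write this window as $[0,\tau]$ and put $Z_\tau=(x,\tau p)$. Let
$\omega=(\omega_1,\omega_2)$ be the pair of affine functions with
\[
\int_0^\tau\omega\,\dd t=(1,0),\qquad
\int_0^\tau(t-\tau)\,\omega\,\dd t=(0,\tau),
\]
and let $r(s)=\int_0^s(s-t)\,\omega(t)\,\dd t$. By scaling,
$|\omega|\leq C/\tau$ and $|r|\leq C\tau$. Integration by parts gives, for any
$C^1$ path $q$,
\begin{equation}\label{eq:taylor}
\int_0^\tau\omega\otimes q\,\dd t=(q(\tau),\tau\dot q(\tau))
+\int_0^\tau r\otimes\dd\dot q .
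\end{equation}
Let $q_\zeta$ solve $\ddot q=-\nabla V(t,q)$ with
$(q(\tau),\tau\dot q(\tau))=\zeta$, and set
$\Theta(\zeta)=\int\omega\otimes q_\zeta\,\dd t$. By \eqref{eq:taylor} and
Gronwall's lemma, $\Theta-\mathrm{id}$ has Lipschitz constant at most
$C\tau^2$. Hence for $\tau\leq\tau_1$, with $\tau_1\leq\frac12$ small, $\Theta$
is a bijection of $\R^{2d}$ and $\Theta^{-1}-\mathrm{id}$ also has Lipschitz
constant at most $C\tau^2$. We define
\begin{equation}\label{eq:ell}
\ell=(\ell_1,\ell_2)=\int_0^\tau\omega\otimes(2a)^{-1}\dd Y,\qquad
\hat\zeta=\Theta^{-1}(\ell),
\end{equation}
and claim that for all $\psi\in\Sigma$ and all $\zeta_0\in\R^{2d}$
\begin{equation}\label{eq:step}
\|(Z_\tau-\hat\zeta)K_{\tau,0}\psi\|_\Q^2\leq
C\tau^{-1}\|\psi\|^2+C\tau^4\|(Z_\tau-\zeta_0)\psi\|^2 .
\end{equation}

To prove this, let $\|\psi\|=1$, $\Psi=K_{\tau,0}\psi$ and
$\delta=\|(Z_\tau-\zeta_0)\psi\|$. Let $q=q_\zeta$ be the classical trajectory
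with $(q(0),\tau\dot q(0))=\zeta_0$. Since $\nabla V$ is Lipschitz,
\eqref{eq:heis} and Gronwall's lemma give
\begin{equation}\label{eq:gron}
\sup_{t\leq\tau}\|(x(t)-q(t),\,\tau p(t)-\tau\dot q(t))\psi\|_\Q
\leq C(\delta+\tau^{3/2}).
\end{equation}
We use \eqref{eq:output}, and apply \eqref{eq:taylor} to the paths $x(t)\psi$
and $q(t)$. This shows that $[(\ell-\Theta(\zeta))-(Z_\tau-\zeta)]\Psi$ is the
image under $\F U^f_{\tau,0}$ of
\[
\int_0^\tau\Big(r\otimes\big[\nabla V(t,q(t))-\nabla V(t,x(t))\big]\dd t
+r\otimes\dd f+\ii\,\omega\otimes(2a)^{-1}\dd B\Big)\psi .
\]
By \eqref{eq:gron} and the It\^o isometry its norm is at most
$C\tau^2\delta+C\tau^{-1/2}$. Using \eqref{eq:gron} at $t=\tau$ we deduce that
$\|(\ell-\Theta(\zeta))\Psi\|_\Q\leq C\delta+C\tau^{-1/2}$. Finally, for every
record,
\[
|(\hat\zeta-\zeta)-(\ell-\Theta(\zeta))|\leq C\tau^2|\ell-\Theta(\zeta)| .
\]
These three bounds prove \eqref{eq:step}. As an inequality between quadratic
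forms, \eqref{eq:step} remains true when $\hh$ is tensored with a spectator
space.

We now remove the dependence on the initial spread. Let $\hat\zeta_\tau$ be the
estimator \eqref{eq:ell} for the window $[\tau,2\tau]$. For a unit vector
$\psi\in\Sigma$ put
$e(\tau)=\|(Z_\tau-\hat\zeta_\tau)K_{2\tau,0}\psi\|^2_\Q$. By
\eqref{eq:cocycle} we may apply \eqref{eq:step} to $K_{\tau,0}\psi$, with
$\zeta_0$ any function of the record on $[0,\tau]$. The choice $\zeta_0=0$
shows that $e_*=\sup_{\tau\leq\tau_1}\tau e(\tau)$ is finite. Taking for
$\zeta_0$ the vector $\hat\zeta_{\tau/2}$ with its momentum part doubled, we
get $e(\tau)\leq C\tau^{-1}+C\tau^4e(\tau/2)$. Hence
$e_*\leq C+C\tau_1^4e_*$. After decreasing $\tau_1$ we conclude that
\begin{equation}\label{eq:down}
\|(Z_\tau-\hat\zeta_\tau)K_{2\tau,0}\psi\|_\Q\leq C\tau^{-1/2}\|\psi\|,
\qquad\tau\leq\tau_1 .
\end{equation}
The components of $Z_\tau-\hat\zeta_\tau$ are selfadjoint, hence closed, so
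\eqref{eq:down} extends to all $\psi\in\hh$. Its application to the last
$2\tau_1$ units of the interval $[s,s+1]$ proves the second assertion.

Let now $V$ be admissible. On the interval $[s+1-2\tau,s+1]$ use the estimator
built from $V_0$, and divide its momentum part by $\tau$ to obtain $\hat z$. By
\eqref{eq:short} the isometries $K$ of $V$ and $V_0$ on this interval differ by
at most $C\tau^\theta$ in norm. So \eqref{eq:down}, Chebyshev's inequality and
\eqref{eq:cocycle} bound the left side of \eqref{eq:loc} by
$C(\tau^\theta+\tau^{-3/2}R^{-1})\|\psi\|$. The choice
$\tau=\tau_1R^{-2/(2\theta+3)}$ gives $\beta=2\theta/(2\theta+3)$.\eop

\begin{corollary}\label{cor:1}
With $\Pi=\Pi_R(\hat z)$ as in \eqref{eq:loc}, every initial state satisfies
$\E_\rho\tr\rho_{s+1}(1-\Pi)\leq CR^{-2\beta}$, and every trace class operator
satisfies
\begin{equation}\label{eq:locX}
\E\|\Phi_{s+1,s}X-\Pi(\Phi_{s+1,s}X)\Pi\|_1\leq CR^{-\beta}\|X\|_1 .
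\end{equation}
\end{corollary}

Both statements follow from \eqref{eq:loc}, by the spectral decomposition of
$\varrho_s$ and by the singular value decomposition of $X$ respectively.

\section{Observability and equivalence of output laws}\label{sec:3}

Formula \eqref{eq:char} expresses the statistics of the record through the
response of the system to an external force. We use forces which produce a
prescribed Weyl displacement in a short time. For $w=(q,k)\in\R^{2d}$ and
$0\leq t\leq\tau\leq1$ put
\[
g_{w,\tau}(t)=6u(1-u)\,q/\tau+u(3u-2)\,k,\qquad u=t/\tau .
\]
This path is linear in $w$, and it satisfies $g(0)=0$, $g(\tau)=k$,
$\int_0^\tau g=q$ and $\int_0^\tau|g|\leq C|w|$.

\begin{lemma}\label{lem:kick}
Let $V$ be admissible with $|V_0(t,x)|\leq M'(1+|x|^2)$ for $t\leq1$. Fix
$w\in\R^{2d}$ and $\psi\in\hh$. There are phases $\vartheta=\vartheta(w,\tau)$
such that, for continuous paths with $f(0)=0$,
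\[
\|U^{f+g_{w,\tau}}_{\tau,0}\psi-e^{\ii\vartheta}W(w)\psi\|\to0
\quad\text{as}\quad\tau+\sup_{[0,\tau]}|f|\to0,
\]
uniformly over all $V$ with given data and given $M'$.
\end{lemma}

\pf We may take $\psi$ in the Schwartz space. Put $g=g_{w,\tau}$ and
$y(t)=\int_0^t(f+g)$; this path stays bounded. For $V=0$ formula \eqref{eq:Uf}
reads
\[
U^{f+g}_{t,0}[0]=e^{-\frac\ii2\int_0^t|f+g|^2\dd r}\,
e^{\ii(f(t)+g(t))\cdot x}e^{-\ii y(t)\cdot p}e^{-\ii tp^2/2}.
\]
The assertion follows in this case, because
$\int_0^\tau(|f+g|^2-|g|^2)\to0$. The same formula shows that
$\|V_0(t)U^{f+g}_{t,0}[0]\psi\|$ stays bounded for $t\leq\tau$. By Duhamel's
formula and \eqref{eq:short}, the introduction of $V$ changes the vector by
$O(\tau+\tau^\theta)$.\eop

The next theorem says that a variation of the initial state which is invisible
in the record on $[s,s+2]$ has already disappeared from the system at time
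$s+1$. Its form resembles the weak observability inequalities of linear control
theory \cite{TWX}.

\begin{theorem}\label{th:2}
For every $\delta>0$ there is a constant $C_\delta$, depending only on $\delta$
and the data, such that for all admissible $V$, all $s\geq0$ and all trace
class $X$
\begin{equation}\label{eq:obs}
\E\|\Phi_{s+1,s}X\|_1\leq C_\delta\,\E|\tr\Phi_{s+2,s}X|+\delta\|X\|_1 .
\end{equation}
\end{theorem}

\pf We may take $s=0$ and $\|X\|_1=1$. Put $X_1=\Phi_{1,0}X$ and
$\kappa=\E|\tr\Phi_{2,0}X|$. It suffices to show that $\E\|X_1\|_1\to0$ along
every sequence of pairs $(V,X)$, with fixed data, for which $\kappa\to0$. Then
there is $\kappa_\delta>0$ such that $\kappa\leq\kappa_\delta$ implies
$\E\|X_1\|_1\leq\delta$, and since $\E\|X_1\|_1\leq1$ we can take
$C_\delta=1/\kappa_\delta$.

Fix $w\in\R^{2d}$ and $\tau\leq1$. On $[1,1+\tau]$ put
$g(t)=g_{w/2,\tau}(t-1)$ and $h=a^{-1}\dot g$, and consider the contraction
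\[
T=\E\,(U^{f-g}_{1+\tau,1})^*\,U^{f+g}_{1+\tau,1}.
\]
By \eqref{eq:char} and \eqref{eq:cocycle}, $\tr(TX_1)$ is the conditional
expectation of $e^{\|h\|_2^2/2}e^{\ii Y(h)}\tr\Phi_{2,0}X$ given the record on
$[0,1]$. Therefore
\begin{equation}\label{eq:T}
\E|\tr(TX_1)|\leq e^{\|h\|_2^2/2}\kappa ,
\end{equation}
where $h$ does not depend on $V$ or $X$.

Given $z\in\R^{2d}$, let $q$ solve $\ddot q=-\nabla V_0(t,q)$ with
$(q(1),\dot q(1))=z$. By \eqref{eq:cov}, the operator $W(z)^*TW(z)$ equals the
nonrandom phase $e^{2\ii\int q\cdot\dd g}$ times the operator $T$ of the
potential $V^q+\ddot q\cdot x-V_0(t,q(t))$. The regular part of this potential
vanishes at $x=0$ together with its gradient. It is therefore bounded by
$C|x|^2$, uniformly in $z$ and $V$. Apply Lemma \ref{lem:kick} with the
displacements $\pm w/2$ to the finitely many Hermite functions $\phi_j$ which
span the range of $\Pi_R(0)$. We obtain
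\[
\inf_{\vartheta\in\R}\|\Pi_R(z)(T-e^{\ii\vartheta}W(w))\Pi_R(z)\|
\leq\epsilon_{R,w}(\tau),
\]
where $\epsilon_{R,w}(\tau)\to0$ as $\tau\to0$, uniformly in $z$ and $V$. We
use this at $z=\hat z$. Since $T$ and $W(w)$ are contractions, \eqref{eq:T} and
\eqref{eq:locX} give
\[
\E|\tr(W(w)X_1)|\leq
e^{\|h\|_2^2/2}\kappa+\epsilon_{R,w}(\tau)+CR^{-\beta}.
\]
Note that the large factor $e^{\|h\|_2^2/2}$ does not multiply the localization
error. Let first $\kappa\to0$, then $\tau\to0$, and then $R\to\infty$. We find
that $\E|\tr(W(w)X_1)|\to0$ along the sequence, for every $w$.

By Parseval's identity for the Weyl transform we have, for every $z$,
\[
|\langle W(z)\phi_i|X_1W(z)\phi_j\rangle|\leq(2\pi)^{-d}
\int|\langle W(w)\phi_i|\phi_j\rangle|\;|\tr(W(w)X_1)|\,\dd w .
\]
The first factor under the integral is integrable in $w$, and the second has
mean at most one. By dominated convergence
$\E\|\Pi_R(\hat z)X_1\Pi_R(\hat z)\|_1\to0$ for every $R$. Now \eqref{eq:locX}
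gives $\E\|X_1\|_1\to0$.\eop

To compare filters with arbitrary, possibly orthogonal, initial states we must
also know that no initial state is ever ruled out by the observation.

\begin{theorem}\label{th:3}
Let $V$ be admissible. The output laws $\PP_\rho$ of the infinite record are
mutually equivalent for all initial states $\rho$, and $\tr\varrho_t>0$ holds
$\Q$-almost surely for every $t$.
\end{theorem}

\pf Fix $t>0$, and split the record into its parts $y$ on $[0,t]$ and $y'$ on
$[t,\infty)$. The law of $y'$ for a system started at time $t$ in a state
$\sigma$ is affine in $\sigma$. So it has the form
$\tr\sigma\mathsf M(\cdot)$ for a positive operator valued measure $\mathsf M$.
Let $\mu$ be this law for one faithful $\sigma$; then $\mu$ and $\mathsf M$
have the same null sets. By Naimark's theorem and spectral multiplicity theory
there is an isometry $N:\hh\to L^2(\mu;\ell^2)$ with $\mathsf M(A)=N^*1_AN$.
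Let $\rho=|\psi\rangle\langle\psi|$. By \eqref{eq:cocycle}, $\PP_\rho$ has the
density $\|u(y,y')\|^2$ with respect to $\Q\otimes\mu$, where
\[
u=\F NU^f_{t,0}\psi\in L^2(\Q\otimes\mu;\,\ell^2\otimes\ee).
\]
We shall show that $u\neq0$ almost everywhere. Then
$\PP_\rho\sim\Q\otimes\mu$ for all pure states, hence for all states, and both
assertions follow.

Choose an orthonormal basis $(h_n)$ of $L^2([0,t];\R^d)$, with the Gaussian
coordinates $\xi_n=B(h_n)$ and $y_n=Y(h_n)$. Fix $n$, and let $u'$ be the
result of applying $\F$ to $NU^f_{t,0}\psi$ in all coordinates except the
$n$-th. Then
\[
u(y_n)\,e^{-y_n^2/4}=(4\pi)^{-1/2}\int e^{-\ii y_n\xi_n/2}\,u'(\xi_n)\,
e^{-\xi_n^2/4}\,\dd\xi_n .
\]
Since $U^f_{t,0}$ is unitary for every path, $u'(\xi_n)$ has $L^2$ norm one in
the remaining variables for almost every $\xi_n$. By Fubini's theorem
$\int\|u'(\xi_n)\|^2e^{-\xi_n^2/4}\dd\xi_n<\infty$ for almost all values of the
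remaining variables. For these values $u$ is an entire function of $y_n$, so
its set of real zeros is either null or the whole line. Thus the indicator of
$\{u=0\}$ is, up to null sets, independent of each $y_n$. By Kolmogorov's
zero--one law it is almost everywhere the indicator of a set $\{y'\in A\}$.

It follows that $1_ANU^f_{t,0}\psi=0$ for almost every $f$. The law of $f$ has
full support, so by continuity this holds for every continuous $f$ with
$f(0)=0$. Take $f=g_{w,\tau}$ on $[0,\tau]$ and constant afterwards, and let
$\tau\to0$. Lemma \ref{lem:kick} gives $1_ANU_{t,0}[V]W(w)\psi=0$ for all $w$.
The vectors $W(w)\psi$ are total in $\hh$. Hence $1_AN=0$, that is,
$\mu(A)=0$.\eop

\section{Exponential collapse of a posteriori states}\label{sec:4}

We can now state the main result.

\begin{theorem}\label{th:4}
Let $V$ be admissible. There are constants $C,c>0$, depending only on the data,
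with the following properties.

\emph{(a)} For all $0\leq s\leq t$ there is a random state $\hat\rho_{t,s}$,
which is a function of the record on $[s,t]$ alone, such that
\begin{equation}\label{eq:main}
\sup_\rho\;\E_\rho\|\rho_t-\hat\rho_{t,s}\|_1\leq Ce^{-c(t-s)},
\end{equation}
the supremum being over all initial states. If $b=0$, the state
$\hat\rho_{t,s}$ can be chosen pure.

\emph{(b)} For any two initial states $\rho,\sigma$ there is a random variable
$\Xi$, finite almost surely under every output law, such that the a posteriori
states computed from the same record satisfy
\begin{equation}\label{eq:as}
\|\rho_t-\sigma_t\|_1\leq\Xi\,e^{-ct},\qquad t\geq0 .
\end{equation}
\end{theorem}

Inequality \eqref{eq:as} holds almost surely for each $t$, and hence
simultaneously for all $t$ for a separable version of its left side. The proof
rests on two lemmas about the quantity
\[
D(\varrho,\varsigma)=\left(\tr\varrho\,\tr\varsigma
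-\|\varrho^{1/2}\varsigma^{1/2}\|_1^2\right)^{1/2},
\]
defined for positive trace class operators. Write
$\|u\wedge v\|^2=\|u\|^2\|v\|^2-|\langle u|v\rangle|^2$. By Uhlmann's theorem
\cite{U}, $D(\varrho,\varsigma)$ is the minimum of $\|u\wedge v\|$ over all
purifications $u,v$ of $\varrho,\varsigma$. In particular
$\|\rho-\sigma\|_1\leq2D(\rho,\sigma)$ for states. By the theorem of Fuchs and
Caves \cite{FC}, $\|\varrho^{1/2}\varsigma^{1/2}\|_1$ is the infimum of
$\sum_k(\tr\varrho E_k\,\tr\varsigma E_k)^{1/2}$ over finite families
$E_k\geq0$ with $\sum E_k=1$. (In infinite dimension one applies it to the
compressions by finite rank projections $\Pi\uparrow1$ and adds the outcome
$1-\Pi$.)

The first lemma adapts the classical principle that contraction in total
variation controls the contraction of other divergences \cite{C}. Let
$\hat\sigma_1,\hat\sigma_2,\hat\sigma_3$ be the Pauli matrices.

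\begin{lemma}\label{lem:qubit}
Let $\Lambda$ be a positive linear map from $2\times2$ matrices to trace class
operators, and let $S=\sum_j\|\Lambda(\hat\sigma_j)\|_1$. Then
\[
D(\Lambda(uu^*),\Lambda(vv^*))^2\leq2S\,\tr\Lambda(1)\,\|u\wedge v\|^2,
\qquad u,v\in\mathbb C^2 .
\]
\end{lemma}

\pf By homogeneity we may take unit vectors with $\langle u|v\rangle\geq0$, so
that $\|u-v\|^2\leq2\|u\wedge v\|^2$. Given a family $(E_k)$, write the
positive matrix $\Lambda^*(E_k)$ as $\lambda_k1+\gamma_ke_ke_k^*$, with
$\lambda_k,\gamma_k\geq0$ and $\|e_k\|=1$. The gap $\gamma_k$ between its
eigenvalues is the Euclidean length of the vector
$(\tr E_k\Lambda(\hat\sigma_j))_j$. Hence $\sum_k\gamma_k\leq S$. Define real
vectors $\xi,\eta$ by
\[
\xi_k=(\tr E_k\Lambda(uu^*))^{1/2}
=(\lambda_k+\gamma_k|\langle e_k|u\rangle|^2)^{1/2},\qquad
\eta_k=(\tr E_k\Lambda(vv^*))^{1/2}.
\]
Then $|\xi_k-\eta_k|^2\leq\gamma_k\|u-v\|^2$, and so
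\[
\|\xi\wedge\eta\|^2\leq\|\xi\|^2\|\xi-\eta\|^2
\leq\tr\Lambda(1)\cdot S\,\|u-v\|^2 .
\]
By the Fuchs--Caves theorem the supremum of the left side over $(E_k)$ is
$D(\Lambda(uu^*),\Lambda(vv^*))^2$.\eop

\begin{lemma}\label{lem:contr}
For positive trace class $\varrho,\varsigma$ the process
$D_t=D(\Phi_{t,s}\varrho,\Phi_{t,s}\varsigma)$, $t\geq s$, is a
$\Q$-supermartingale. With some $c_0>0$ depending only on the data,
\begin{equation}\label{eq:contr}
\E D_t\leq Ce^{-c_0(t-s)}D(\varrho,\varsigma).
\end{equation}
\end{lemma}

\pf Let $s=0$. Choose optimal purifications of $\varrho,\varsigma$ in
$\hh\otimes\hh'$, and write them as $Ju,Jv$ with an isometry
$J:\mathbb C^2\to\hh\otimes\hh'$. Then $D_0=\|u\wedge v\|$. Put
$\Lambda_t(A)=\Phi_{t,0}(\tr_{\hh'}JAJ^*)$. Let $\Gamma_t$ be the random Gram
matrix of the map $K_{t,0}J$ on $\mathbb C^2$, so that
$\tr\Gamma_tA=\tr\Lambda_t(A)$ and $\E\Gamma_t=1$. The vectors $K_{t,0}Ju$ and
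$K_{t,0}Jv$ purify the evolved operators. Therefore
\begin{equation}\label{eq:det}
D_t\leq(\det\Gamma_t)^{1/2}D_0\leq\tfrac12(\tr\Gamma_t)\,D_0 .
\end{equation}
Thus $\E D_t\leq D_0$, and the supermartingale property follows from
\eqref{eq:cocycle}.

Let $m\pm n$, with $m\geq n\geq0$, be the eigenvalues of $\Gamma_2$. Then
$\E m=1$ and $|\tr\Lambda_2(\hat\sigma_j)|\leq2n$, while
$\|\Lambda_0(\hat\sigma_j)\|_1\leq2$. Apply Theorem \ref{th:2} to the operators
$\Lambda_0(\hat\sigma_j)$, with $\delta=1/192$ and $C_\delta\geq1$. For
$S=\sum_j\|\Lambda_1(\hat\sigma_j)\|_1$ it gives
\[
\E S\leq6C_\delta\,\E n+\tfrac1{32}.
\]
Put $\epsilon=1/(192C_\delta)$. If $\E n\leq\epsilon$, then $\E S\leq1/16$.
Since $\E\tr\Lambda_1(1)=2$, Lemma \ref{lem:qubit} and the Schwarz inequality
give
\[
\E D_2\leq\E D_1\leq2(\E S)^{1/2}D_0\leq\tfrac12D_0 .
\]
Suppose instead that $\E n>\epsilon$. The random plane vector
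$(n,(\det\Gamma_2)^{1/2})$ has length $m$, so its mean has length at most one.
By \eqref{eq:det} we get $\E D_2\leq(1-\epsilon^2)^{1/2}D_0$. The last
inequality thus holds in both cases. Its constant depends only on the data, so
it can be iterated by \eqref{eq:cocycle}, which proves \eqref{eq:contr}.\eop

\noindent\textsc{Proof of Theorem \ref{th:4}.}\ (a) Conditioning on the record
up to time $s$, we reduce to $s=0$. We may assume $t\geq1$. Let $R\geq\sqrt d$,
let $\Pi=\Pi_R(\hat z)$ be the projection of Theorem \ref{th:1} for the
interval $[0,1]$, and define
\[
\hat\rho=\Phi_{t,1}\Pi\,/\tr\Phi_{t,1}\Pi .
\]
The denominator is positive by Theorem \ref{th:3}, and $\hat\rho$ does not
depend on $\rho$. Put $m_t=\tr\varrho_t$ and
\[
\varrho'=\Phi_{t,1}(\Pi\varrho_1\Pi),\qquad\varsigma'=\Phi_{t,1}(m_1\Pi).
\]
Since $\Pi\varrho_1\Pi\leq m_1\Pi$, we have $\tr\varrho'\leq\tr\varsigma'$.
Hence
\[
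\|\varrho'-(\tr\varrho')\hat\rho\|_1\leq
2\,(\tr\varrho'/\tr\varsigma')^{1/2}D(\varrho',\varsigma')
\leq2D(\varrho',\varsigma').
\]
Moreover $D(\Pi\varrho_1\Pi,m_1\Pi)\leq m_1(\tr\Pi)^{1/2}\leq Cm_1R^d$. Using
\eqref{eq:locX}, and \eqref{eq:contr} conditionally on the record on $[0,1]$,
we obtain
\begin{align*}
\E_\rho\|\rho_t-\hat\rho\|_1=\E\|\varrho_t-m_t\hat\rho\|_1
&\leq2\E\|\varrho_t-\varrho'\|_1+2\E D(\varrho',\varsigma')\\
&\leq CR^{-\beta}+CR^de^{-c_0t}.
\end{align*}
The choice $R=\sqrt d\,e^{c_0t/(d+\beta)}$ proves \eqref{eq:main}.

Let $b=0$, and let $\hat\pi$ be the projection on a measurably chosen
eigenvector for the largest eigenvalue of $\hat\rho$. For every pure state
$\pi$ we have
$\|\hat\rho-\hat\pi\|_1=2(1-\|\hat\rho\|)\leq\|\hat\rho-\pi\|_1$. If $\rho$ is
pure, so is $\rho_t$, and therefore
$\E\|\varrho_t-m_t\hat\pi\|_1\leq2\E_\rho\|\rho_t-\hat\rho\|_1\leq Ce^{-ct}$.
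The left side is convex and continuous in $\rho$, so the bound holds for all
states.

(b) Let $m_t$ and $m_t'$ be the densities of $\PP_\rho$ and $\PP_\sigma$ up to
time $t$; they are positive by Theorem \ref{th:3}. With
$D_t=D(\Phi_{t,0}\rho,\Phi_{t,0}\sigma)$ we have
\[
\|\rho_t-\sigma_t\|_1\leq2\,\frac{D_t}{m_t}
\left(\frac{m_t}{m_t'}\right)^{1/2}.
\]
Let $t$ run over the rationals. By Lemma \ref{lem:contr}, $D_t/m_t$ is a
nonnegative $\PP_\rho$-supermartingale with mean at most $Ce^{-c_0t}$. The
maximal inequality gives
\[
\PP_\rho\Big\{\sup_{t\geq n}D_t/m_t>e^{-c_0n/2}\Big\}\leq Ce^{-c_0n/2},
\]
so $\sup_te^{c_0t/2}D_t/m_t<\infty$ holds $\PP_\rho$-almost surely by the
Borel--Cantelli lemma. The ratio $m_t/m_t'$ is a nonnegative
$\PP_\sigma$-martingale, so it is bounded $\PP_\sigma$-almost surely. By
Theorem \ref{th:3} both statements hold under every output law. This proves
\eqref{eq:as} for rational $t$. It extends to each real $t$, because
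$K_{t,0}\psi$ is continuous in $L^2$ and so the a posteriori states are
continuous in probability.\eop

\begin{corollary}\label{cor:2}
Under perfect detection, $b=0$, every initial state becomes pure:
\[
\sup_\rho\;\E_\rho(1-\tr\rho_t^2)\leq Ce^{-ct},
\]
and $1-\tr\rho_t^2=O(e^{-ct})$ almost surely. The solutions of \eqref{eq:0}
with any two nonzero initial vectors, after normalization, coincide up to a
phase and an error $O(e^{-ct})$, almost surely under every output law.
\end{corollary}

Indeed, $1-\tr\rho_t^2\leq2(1-\|\rho_t\|)\leq\|\rho_t-\pi\|_1$ for every pure
state $\pi$. It remains to apply (a), and (b) with a pure $\sigma$.

\section{An application to Coulomb systems and a counterexample}\label{sec:5}

Consider $N$ distinguishable spinless particles in $\R^3$, with arbitrary
masses and charges, in the field of finitely many fixed point charges. After
the masses are absorbed in the coordinates, $d=3N$ and
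\begin{equation}\label{eq:coul}
V(x)=\sum_l\frac{e_l}{|\pi_lx-y_l|},\qquad e_l\in\R,\quad y_l\in\R^3,
\end{equation}
with linear surjections $\pi_l:\R^d\to\R^3$. Theorems \ref{th:1}--\ref{th:4}
apply for every strength of observation and every positive efficiency. Here we
strengthen the localization to a bound on the dispersion
$\operatorname{Var}_\rho(x)=\inf_{q\in\R^d}\tr\rho|x-q|^2$. This extends the
watchdog effect of \cite{BS} to interacting particles.

\begin{theorem}\label{th:5}
For the potential \eqref{eq:coul},
\[
\sup_\rho\;\sup_{t\geq1}\;\E_\rho\operatorname{Var}_{\rho_t}(x)<\infty .
\]
\end{theorem}

\pf Consider a window $[0,\tau]$ with $\tau\leq1$, a unit vector $\psi$, and
the position estimator $\ell_1$ of \eqref{eq:ell}. Let $\mu$ be the
distribution of $\ell_1-x$ in the vector $K_{\tau,0}\psi$, and let $\hat\mu$ be
its characteristic function. We have $\xi\cdot\ell_1=Y(h)$ with
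$h=\omega_1(2a)^{-1}\xi$. The corresponding path in Proposition \ref{prop:2} is
$g=\dot q$, where $q=\frac12r_1\xi$ and $r_1$ is the first component of $r$.
Thus $q(0)=\dot q(0)=q(\tau)=0$, $\dot q(\tau)=\xi/2$ and $|q|\leq C\tau|\xi|$.
By \eqref{eq:char} with $A=e^{-\ii\xi\cdot x}$, and by \eqref{eq:cov} with the
paths $\pm q$,
\[
\hat\mu(\xi)=e^{-\|h\|_2^2/2}\;\E\left[e^{2\ii\int q\cdot\dd f}\,
\big\langle U^f_{\tau,0}[V^{-q}]\psi\,\big|\,U^f_{\tau,0}[V^q]\psi
\big\rangle\right].
\]
If the scalar product is replaced by $1$, this becomes the characteristic
function of a centred Gaussian law $\mu_0$ with covariance at most $C/\tau$.

Write $|y|^{-1}=(|y|^{-1}-1)_++\min(|y|^{-1},1)$. A translation by $u$ changes
the second term by at most $|u|^{4/5}$ in $L^\infty$. It changes the first term
pointwise by at most $\big||y+u|^{-1}-|y|^{-1}\big|$, whose norm in
$L^{5/3}(\R^3)$ is finite and equals $C|u|^{4/5}$ by scaling. So \eqref{eq:lip}
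gives $|\hat\mu(\xi)-\hat\mu_0(\xi)|\leq C(\tau|\xi|)^{4/5}$. Integrate
$\chi(\cdot/R)$ against $\mu-\mu_0$ by Fourier inversion, where $\chi$ is a
smooth cutoff supported in the unit ball and equal to $1$ on the ball of radius
$\frac12$. We obtain
\[
\mu\{|x|>R\}\leq Ce^{-c\tau R^2}+C(\tau/R)^{4/5}.
\]
For $R\geq1$ and $\tau=R^{-7/4}$ this is at most $CR^{-11/5}$.

The bound is uniform in $\psi$, so it applies to the window $[t-\tau,t]$ and to
any initial state. Given the record, let $x',x''$ be independent samples from
the position distribution of $\rho_t$. Comparing both with $\ell_1$, we see
that the event $|x'-x''|>2R$ has probability at most $CR^{-11/5}$. The mean of
$|x'-x''|^2$ equals $2\E_\rho\operatorname{Var}_{\rho_t}(x)$, and it is bounded
because $11/5>2$.\eop

Finally we show that the quadratic order of growth in \eqref{eq:V} is optimal.
In the example the particle is accelerated along a narrowing channel. The
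channel closes so quickly that the transverse quantum number is never revealed.

\begin{theorem}\label{th:6}
Let $d=2$, $a=1$, $b=0$ and $\varepsilon>0$. There is a smooth time-independent
potential $V(x,y)\geq-\frac12x^2$, whose derivatives of each order $k\geq0$ are
$O((1+|x|+|y|)^{2+\varepsilon-k})$, with the following properties. The
isometries $K_{t,s}$ for $V$ exist as strong limits of those for regular
potentials increasing to $V$. For some initial state of rank two,
\[
\E_\rho(1-\tr\rho_t^2)\geq\tfrac18\qquad\text{for all }t\geq0 .
\]
In particular, both parts of Theorem \ref{th:4} fail for $V$.
\end{theorem}

\pf Fix $\alpha$ with $0<4\alpha<\min(\varepsilon,1)$. Let $\chi,\chi_+$ be
smooth functions with values in $[0,1]$, such that $\chi=1$ on $[-1,1]$,
$\chi=0$ outside $[-2,2]$, $\chi_+=0$ on $(-\infty,1]$ and $\chi_+=1$ on
$[2,\infty)$. In this proof the constants may depend on these choices. Put
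\[
V=-\tfrac12x^2+G,\qquad
G=\tfrac12\chi_+(x)\,\chi(y/x)\,(x^{4\alpha}-\alpha^2)\,y^2\geq0 .
\]
The bounds on the derivatives hold because $G$ is supported in
$\{x\geq1,\ |y|\leq2x\}$.

The potentials $V_n=-\frac12x^2+\chi(x/n)G$ are regular, and they increase to
$V$ if $\chi$ is taken nonincreasing on $\R_+$. Let $u^n_t=U^B_{t,0}[V_n]\psi$
for a Schwartz unit vector $\psi$. By It\^o's formula the mean of the energy
$H_n=\frac12p^2+V_n$ grows by exactly $t$ in time $t$. Since
$p^2\leq2H_n+x^2$, Gronwall's lemma bounds $\E\|(x,p)u^n_t\|^2$ uniformly in
$n$ on bounded time intervals. For $n,m\geq2L$ the two potentials agree on the
support of $\chi(x/L)$, so
\[
\Big|\frac\dd{\dd t}\langle u^n_t|\chi(x/L)u^m_t\rangle\Big|
\leq\frac CL\left(\|pu^n_t\|+\|pu^m_t\|\right).
\]
Also $\|(1-\chi(x/L))u^m_t\|\leq\|xu^m_t\|/L$. Hence
$\E\langle u^n_t|u^m_t\rangle\to1$ as $n,m\to\infty$, and $u^n_t$ converges in
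$L^2$ to a limit $u_t$. This defines the isometries $K_{t,0}\psi=\F u_t$, and
likewise $K_{t,s}$. The rule \eqref{eq:cocycle} passes to the limit.

We now construct two approximate solutions. Let $\phi_0,\phi_1$ be the first
two Hermite functions on $\R$, and put
\[
\Psi_j(x,y)=\chi_+(x)\,x^{\alpha/2}\phi_j(x^\alpha y)
\exp\Big\{-\frac{\ii\alpha y^2}2-\ii\Big(j+\frac12\Big)
\frac{x^{2\alpha}}{2\alpha}\Big\},\qquad j=0,1 .
\]
For $x\geq2$ these functions solve the equation of an oscillator with variable
frequency in the time $\log x$, namely
$\ii x\partial_x\Psi_j=\frac12(p_y^2+(x^{4\alpha}-\alpha^2)y^2)\Psi_j$.
Consequently
\[
\Delta_j=(\ii x\partial_x-\tfrac12p_y^2-G)\Psi_j
\]
has a norm in $L^2(\dd y)$ which decreases faster than any power of $x$. The
norms in $L^2(\dd y)$ of $\partial_x\Psi_j$, $\partial_x^2\Psi_j$ and
$y^2\Psi_j$ are $O(x^{2\alpha-1})$, $O(x^{4\alpha-2})$ and $O(x^{-2\alpha})$.
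All four functions vanish for $x\leq1$, so all four norms are at most
$C|x|^{-\alpha}$.

Let $\gamma_t(x)$ evolve under the one-dimensional Hamiltonian
$\frac12(p_x^2-x^2)-\dot B_1x$ from
$\gamma_0=\pi^{-1/4}e^{\ii Rx-(x-R)^2/2}$, where $R\geq1$. Up to a phase,
$\gamma_t$ is a nonrandom Gaussian function displaced by a Gaussian random
vector of phase space. Hence $(p_x-x)\gamma_t=\lambda_t\gamma_t$, where
$(x,\lambda_t)$ is jointly Gaussian under the probability measure
$|\gamma_t|^2\dd x\,\dd\Q$. Solving the linear equations \eqref{eq:heis}, we
find that $x$ has mean $Re^t$ and variance between $e^{2t}/4$ and $e^{2t}$, and
that $|\lambda_t|^2$ has mean $\frac12(1+e^{-2t})$. Since $4\alpha<1$, the mean
of $|x|^{-4\alpha}$ is at most $C(Re^t)^{-4\alpha}$. By the Schwarz inequality,
\begin{equation}\label{eq:gauss}
\E\int|x|^{-2\alpha}(1+|\lambda_t|^2)\,|\gamma_t|^2\,\dd x
\leq C(Re^t)^{-2\alpha}.
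\end{equation}

The functions $\varphi^j_t=\gamma_t\Psi_j$ satisfy
\begin{gather*}
\dd\varphi^j+\left(\ii H+\tfrac12x^2\right)\varphi^j\dd t
=\ii x\varphi^j\,\dd B_1-\ii\mathcal R^j\dd t,\\
\mathcal R^j_t=\gamma_t\left(\ii\lambda_t\,\partial_x\Psi_j
+\tfrac12\partial_x^2\Psi_j+\Delta_j\right).
\end{gather*}
Let $u_t^{(j)}$ be the limit $u_t$ for the initial vector
$\psi_j=\varphi_0^j/\|\varphi_0^j\|$. Apply It\^o's formula to
$\langle\varphi^j_t|u^n_t\rangle$ and let $n\to\infty$. Since
$(V-V_n)\varphi^j_t\to0$ in $L^2$ by dominated convergence, we obtain
\[
\E\langle\varphi^j_t|u^{(j)}_t\rangle=\|\varphi^j_0\|
-\int_0^t\E\left\langle\ii\mathcal R^j_s+\tfrac12y^2\varphi^j_s\,\Big|\,
u^{(j)}_s\right\rangle\dd s .
\]
By \eqref{eq:gauss} the integral is $O(R^{-\alpha})$, uniformly in $t$.
Furthermore $1-\|\varphi^j_t\|^2_\Q$ lies between zero and the probability of
$\{x<2\}$, which tends to zero as $R\to\infty$, uniformly in $t$. Therefore
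\[
\sup_t\|K_{t,0}\psi_j-\F\varphi^j_t\|_\Q\to0\qquad\text{as }R\to\infty .
\]
For every record the two vectors $\F\varphi^j_t=(\F\gamma_t)\Psi_j$ are
orthogonal and have equal norms, as one sees by integrating in $y$. So for
large $R$ the quantity $D_t=\|K_{t,0}\psi_0\wedge K_{t,0}\psi_1\|$ has mean at
least $\frac12$ for all $t$. For
$\rho=\frac12\sum_j|\psi_j\rangle\langle\psi_j|$ the Schwarz inequality now
gives
\[
\E_\rho(1-\tr\rho_t^2)=\E\,\frac{D_t^2}{2\tr\varrho_t}
\geq\frac12(\E D_t)^2\geq\frac18 ,
\]
where the quotient is taken to be zero if $\varrho_t=0$. This contradicts the
conclusions of Corollary \ref{cor:2}, and hence both parts of Theorem
\ref{th:4}.\eop

\noindent\textbf{Remark.} The proof gives a positive rate $c$ depending only on
the data, but no useful numerical value for it. Theorem \ref{th:6} does not
exclude collapse for particular potentials of faster growth. The
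one-dimensional quartic oscillator, for example, is not decided by the present
results, nor are systems in which only some of the coordinates are observed.

\end{document}
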